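\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{q}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\gen}[1]{\left\langle #1 \right\rangle}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tR}{\mathtt{R}}
\newcommand{\tI}{\mathtt{1}}

\title{On residual $p$-finiteness of graphs of free groups with cyclic edge groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
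We determine when a finite graph of finitely generated free groups with cyclic edge groups is residually $p$. This happens exactly when the Generalized Baumslag-Solitar subgroups carried by the splitting are residually $p$ and the edge groups embed in the pro-$p$ completion. We then show that the second condition can encode any computation. Every recursively enumerable set of primes is the set of $p$ for which some hyperbolic group in this family is residually $p$. Residual $p$-finiteness, residual nilpotence, residual torsion-free nilpotence and residual solvability are all undecidable for these hyperbolic groups. This answers a question of Abgrall and Munro \cite{AM}.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. A group is \emph{residually $p$} if each of its non-trivial elements survives in a quotient that is a finite $p$-group. This is the condition under which a group can be studied inside its pro-$p$ completion. It is much finer than residual finiteness, since it depends on $p$ and can be lost in a finite extension. Free groups are residually $p$ for every $p$, because they are \emph{residually torsion-free nilpotent} \cite{Magnus,Gruenberg}.

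Residual properties also give rise to decision problems. By the Adian-Rabin theorem, none of the properties above can be recognized from an arbitrary finite presentation. The proof of that theorem produces groups with unsolvable word problem, so it says nothing about well-behaved families such as hyperbolic groups.

We work with the groups that split as finite graphs of finitely generated free groups with infinite cyclic edge groups. Abgrall and Munro \cite{AM} proved that such a group $G$ is residually finite exactly when its Baumslag-Solitar subgroups are, confirming a conjecture of Wise \cite{Wise}. Their theorem is effective. They attach to the splitting a finite labeled graph $\Gamma$, from which residual finiteness can be read. They ask whether residual $p$-finiteness is also encoded by a combinatorial property of $\Gamma$.

Each component $C$ of $\Gamma$ defines a Generalized Baumslag-Solitar subgroup $G_C\leq G$ (Definition~\ref{def:gamma}). Our first theorem says that these subgroups account for all but one of the obstructions.

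\begin{mthm}\label{mthm:A}
Let $G$ split as a finite graph of finitely generated free groups with infinite cyclic edge groups, and let $p$ be a prime. Then $G$ is residually $p$ if and only if both of the following hold.
\begin{enumerate}
\item $G_C$ is residually $p$ for every component $C$ of $\Gamma$.
\item Every edge group embeds in the pro-$p$ completion of $G$.
\end{enumerate}
\end{mthm}

Condition (1) can be read from $\Gamma$ by a theorem of Sokolov \cite{Sokolov}. Our main results show that condition (2) cannot be read from $\Gamma$, from any computable refinement of $\Gamma$, or from the presentation itself.

\begin{mthm}\label{mthm:B}
Let $S$ be a recursively enumerable set of primes. There is a hyperbolic group $G$, splitting as a finite graph of finitely generated free groups with infinite cyclic edge groups, such that $G$ is residually $p$ if and only if $p\in S$.
\end{mthm}

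\begin{mthm}\label{mthm:C}
There is a computable sequence of finite graphs of finitely generated free groups with infinite cyclic edge groups, all with the same graph $\Gamma$ and with hyperbolic fundamental groups $G_n$, for which the following holds. Let $\mathcal P$ be any property enjoyed by all finitely generated residually torsion-free nilpotent groups, and by no group with a non-trivial perfect normal subgroup. Then $\{n : G_n \text{ has } \mathcal P\}$ is not recursive.
\end{mthm}

Theorem~\ref{mthm:C} applies to residual $p$-finiteness for any fixed $p$, to residual nilpotence, to residual torsion-free nilpotence and to residual solvability. In particular, none of these properties is decidable among hyperbolic groups. The groups in Theorems~\ref{mthm:B} and~\ref{mthm:C} are virtually special \cite{HW,Agol}. Each of them is therefore linear, and has a finite-index subgroup that is residually $p$ for all $p$.

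Criteria for residual $p$-finiteness go back to Higman for amalgams of finite $p$-groups \cite{Higman}, and to Chatzidakis for their HNN-extensions \cite{Chatzidakis}. Amalgams over a cyclic subgroup were studied by Kim and Tang \cite{KT}, Baumslag-Solitar groups by Moldavanskii \cite{Moldavanskii}, and graphs of finite abelian groups by Metaftsis, Tsipa and Vardakostas \cite{MTV}. The closest precedent for Theorem~\ref{mthm:A} is the characterization by Jaikin-Zapirain and Morales \cite{JM} of the parafree groups that split over cyclic subgroups. It requires edge generators to survive in a nilpotent quotient, and is the model for condition (2).

On the algorithmic side, Kharlampovich \cite{Kharlampovich} proved that the universal theory of finite nilpotent groups is undecidable, and Gurevich \cite{Gurevich} had treated finite semigroups. Bridson and Wilton \cite{BW} proved that one cannot decide whether a finitely presented group has a non-trivial finite quotient. We need a form of Kharlampovich's theorem that controls each prime separately, and we prove it from scratch.

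The proofs rest on two observations. First, if the edge groups have large $p$-quotients, then every mod $p$ character of a vertex group vanishes on the edge groups of a suitable $p$-cover, and so it extends. Second, conjugate elements of a nilpotent group have the same leading term. Conjugating $u$ to $ur$ therefore forces $r$ to lie deeper than $u$, which imitates the relation $r=1$ while leaving the vertex group free. The idea of recording relators as differences between conjugate elements is due to Miller \cite{Miller}.

Our results concern cyclic edge groups only. They do not settle the broader problem of whether hyperbolic graphs of free groups with arbitrary edge groups are residually finite. The paper is organized as follows.

Section~2 collects background on residual properties, on the graph $\Gamma$, and on nilpotent groups.

In Section~3 we show that condition (2) forces $G$ to induce the full pro-$p$ topology on its vertex groups (Proposition~\ref{pro:efficient}). This step works for arbitrary vertex groups. We then deduce Theorem~\ref{mthm:A}.

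In Section~4 we prove the analogous criterion for residual torsion-free nilpotence when the edge groups are maximal cyclic.

In Section~5 we associate a hyperbolic graph of free groups to a finitely presented group $Q$ and an element $y\in Q$. It is residually $p$ exactly when $y$ survives in a finite $p$-quotient of $Q$.

In Section~6 we encode Turing machines in finitely presented rings, and rings in groups, and prove Theorems~\ref{mthm:B} and~\ref{mthm:C}.

\section{Background}

\subsection{Residual properties}

We write $[g,h]=ghg^{-1}h^{-1}$, and $\gamma_nG$ for the $n$-th term of the lower central series. A \emph{$p$-quotient} is a quotient that is a finite $p$-group. Once $p$ is fixed, $\widehat G$ denotes the pro-$p$ completion of $G$. An infinite cyclic subgroup $\gen a\leq G$ embeds in $\widehat G$ if and only if the orders of $a$ in the $p$-quotients of $G$ are unbounded.

The following facts are standard. See \cite{Gruenberg} for the first three and \cite{Malcev} for the last.

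\begin{lm}\label{lm:standard}\leavevmode
\begin{enumerate}
\item If $N'\lhd N\lhd G$ and both indices are powers of $p$, then the normal core of $N'$ in $G$ has $p$-power index.
\item A group with a free normal subgroup of $p$-power index is residually $p$.
\item A finitely generated residually torsion-free nilpotent group is residually $p$ for every $p$.
\item A free product of residually torsion-free nilpotent groups is residually torsion-free nilpotent.
\end{enumerate}
\end{lm}

We also use a theorem of Jaikin-Zapirain. It is needed only for Theorem~\ref{mthm:A}, and Theorems~\ref{mthm:B} and~\ref{mthm:C} do not depend on it.

\begin{thm}[\cite{JZ}]\label{thm:JZ}
Let $H_0=F$ be a finitely generated free group. For $i\geq 0$, let $H_{i+1}=\gen{H_i,B_i}\leq \widehat F$, where $B_i$ is a finitely generated abelian subgroup of $\widehat F$ containing a maximal abelian subgroup $A_i$ of $H_i$. Then the natural map $H_i*_{A_i}B_i\to H_{i+1}$ is an isomorphism for every $i$.
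\end{thm}

\subsection{Graphs of groups}

We refer to \cite{Serre} for Bass-Serre theory. All our graphs of groups are finite. An \emph{edge generator} is a generator of a cyclic edge group.

A set of non-trivial elements of a free group is \emph{independent} if none of them is a proper power and no two are conjugate up to inversion. In that case each of them generates its own centralizer, and the cyclic subgroups they generate form a malnormal family.

\begin{defi}[The graph $\Gamma$ of \cite{AM}]\label{def:gamma}
Let $G$ split as a graph of finitely generated free groups $F_v$ with infinite cyclic edge groups. For each $v$, choose a minimal independent set $A_v\subset F_v$ such that every incident edge generator is conjugate in $F_v$ to a power of an element of $A_v$.

The graph $\Gamma$ has vertex set $\bigsqcup_v A_v$. An edge of the splitting that identifies conjugates of $a^m$ and $b^n$ gives an edge of $\Gamma$ from $a$ to $b$, with ends labeled $m$ and $n$. Each component $C$ of $\Gamma$ is thus a graph of infinite cyclic groups, and we denote its fundamental group by $G_C$.
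\end{defi}

\begin{lm}\label{lm:bipartite}
The group $G$ also splits as a bipartite graph of groups with vertex groups the $F_v$ and the $G_C$. This splitting has one edge for each $a\in A_v$. The edge has group $\gen a$, and joins $F_v$ to the $G_C$ with $a\in C$.
\end{lm}

\begin{proof}
Realize $G$ by a graph of spaces made of graphs and cylinders. For each $a\in A_v$, attach to the vertex space of $v$ the mapping cylinder of a loop representing $a$, and call its free end $S_a$. Homotope the attaching map of each original cylinder to a covering of the appropriate $S_a$. Neither operation changes the homotopy type. The circles $S_a$ and the original cylinders now form disjoint graphs of spaces with fundamental groups $G_C$. The new cylinders join them to the old vertex spaces.
\end{proof}

\subsection{Nilpotent groups and derivations}

Let $T$ be a finitely generated torsion-free nilpotent group, and let $T_\QQ$ be its Malcev completion. Let $\Pol(T)$ be the space of polynomial functions $T_\QQ\to\QQ$, with $T$ acting by $(gf)(x)=f(g^{-1}x)$. It is a union of finite-dimensional submodules on which $T$ acts unipotently.

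Let $a\in T$ be non-trivial, and let $a^\QQ\leq T_\QQ$ be its one-parameter subgroup. There are polynomial coordinates on $T_\QQ$ in which right multiplication by $a^s$ adds $s$ to the last coordinate, and likewise for left multiplication \cite[Sections~1.1 and~1.2]{CG}. Since the difference operator on $\QQ[x]$ is onto, and polynomials interpolate on finite sets, we obtain the following.

\begin{lm}\label{lm:pol}\leavevmode
\begin{enumerate}
\item The operator $a-1$ is surjective on $\Pol(T)$.
\item The ring $\ZZ T$ acts faithfully on $\Pol(T)$.
\item Evaluations at distinct cosets in $T_\QQ/a^\QQ$ are linearly independent on the submodule of polynomials invariant under right multiplication by $a^\QQ$.
\end{enumerate}
\end{lm}

Finally, we recall two classical theorems.

\begin{thm}[Magnus \cite{Magnus}, Fox \cite{Fox}]\label{thm:magnus}\leavevmode
\begin{enumerate}
\item In the ring of power series over $\QQ$ in non-commuting variables $X_i$, the elements $1+X_i$ freely generate a free group.
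\item Let $F$ be a free group, $R\lhd F$ and $x\in R$. If all the Fox derivatives of $x$ vanish in $\ZZ[F/R]$, then $x\in[R,R]$.
\end{enumerate}
\end{thm}

\section{Edge groups in the pro-$p$ completion}

We begin with an example of the obstruction that $\Gamma$ does not see.

\begin{ex}
The groups $\gen{a,b,t\mid tat^{-1}=b}$ and $\gen{a,b,t\mid tat^{-1}=[a,b]}$ have the same graph $\Gamma$, namely one edge with distinct endpoints and both labels equal to $1$. The first group is free. In the second, $a\in\gamma_n$ implies $[a,b]\in\gamma_{n+1}$, and hence $a\in\gamma_{n+1}$. So $a$ dies in every nilpotent quotient.
\end{ex}

The next proposition shows that no element of a vertex group dies in this way unless an element of an edge group does.

\begin{pro}\label{pro:efficient}
Let $G$ split as a graph of arbitrary groups with infinite cyclic edge groups. Suppose that every edge group embeds in $\widehat G$. Let $V$ be a vertex group, and let $L\lhd V$ have $p$-power index. Then there is $N\lhd G$ of $p$-power index with $N\cap V\leq L$. Equivalently, $\widehat V\to\widehat G$ is injective.
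\end{pro}

\begin{proof}
Among the normal subgroups of $p$-power index in $G$, choose $N$ so that the image of $N\cap V$ in $V/L$ is as small as possible. Suppose this image is non-trivial. It then maps onto $\ZZ/p$, and we let $\chi\colon N\cap V\to\ZZ/p$ be the resulting character.

By hypothesis, there is a subgroup $N_1\leq N$, normal and of $p$-power index in $G$, such that every edge generator has strictly larger order in $G/N_1$ than in $G/N$. The action on the Bass-Serre tree splits $N_1$ as a graph of groups, with $N_1\cap V$ as one of the vertex groups. Each edge group incident to this vertex has the form $N_1\cap\gen a$, where $a\in V$ is conjugate to an edge generator. By the choice of $N_1$, it is generated by the $p$-th power of an element of $N\cap\gen a$. Hence $\chi$ vanishes on it.

We can therefore define $\chi_1\colon N_1\to\ZZ/p$ to be $\chi$ on $N_1\cap V$, and zero on all other vertex groups and all stable letters. Let $N_2$ be the normal core of $\ker\chi_1$ in $G$. It has $p$-power index by Lemma~\ref{lm:standard}, and $N_2\cap V\leq\ker\chi$. This contradicts the choice of $N$.
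\end{proof}

We pass from vertex groups to the whole group by the usual normal form argument.

\begin{lm}\label{lm:normalform}
Let $G$ split as a graph of groups with arbitrary edge groups. Suppose that every vertex group embeds in $\widehat G$. Suppose also that whenever $E$ is an edge group incident to a vertex group $V$ and $s\in V\setminus E$, the image of $s$ lies outside the image of $E$ in some $p$-quotient of $G$. Then $G$ is residually $p$.
\end{lm}

\begin{proof}
Let $g\neq1$. We may assume that $g$ is not conjugate into a vertex group. Write $g$ as a reduced word. Being reduced means that finitely many of its syllables $s\in V$ lie outside specified edge groups $E\leq V$. Choose $N\lhd G$ of $p$-power index so that this remains true in $G/N$.

Replace every vertex and edge group by its quotient by its intersection with $N$. This gives a graph of finite groups with fundamental group $\overline G$, and maps $G\to\overline G\to G/N$. The word for $g$ is still reduced, so $g$ survives in $\overline G$. The kernel of $\overline G\to G/N$ meets the conjugates of the vertex groups trivially, so it is free. By Lemma~\ref{lm:standard}, $\overline G$ is residually $p$.
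\end{proof}

\begin{cor}\label{cor:closed}
Let $G$ split as a graph of residually $p$ groups. Suppose that the edge groups are infinite cyclic, and closed in the pro-$p$ topologies of the incident vertex groups. Then $G$ is residually $p$ if and only if every edge group embeds in $\widehat G$.
\end{cor}

\begin{proof}
The condition is clearly necessary. If it holds, Proposition~\ref{pro:efficient} supplies the hypotheses of Lemma~\ref{lm:normalform}.
\end{proof}

A maximal cyclic subgroup of a free group is a centralizer, so it is closed in the pro-$p$ topology. Corollary~\ref{cor:closed} thus proves Theorem~\ref{mthm:A} when all labels of $\Gamma$ are $\pm1$. In general we first enlarge the edge groups to make them closed.

\begin{proof}[Proof of Theorem~\ref{mthm:A}]
Both conditions are necessary. Assume that they hold, and use the splitting of Lemma~\ref{lm:bipartite}. Each $a\in A_v$ has a non-trivial power conjugate to an original edge generator, so $\gen a$ embeds in $\widehat G$. By Proposition~\ref{pro:efficient}, the completions $\widehat{F_v}$ and $\widehat{G_C}$ embed in $\widehat G$. By condition (1), so does each $G_C$.

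Fix $v$ and $a\in A_v$. Choose the conjugate of $G_C$ that stabilizes the other end of the edge $\gen a$ in the Bass-Serre tree, and call it $G_C$ again. Let $Z_a\simeq\ZZ_p$ be the closure of $\gen a$ in $\widehat G$, so that $Z_a\leq\widehat{F_v}$. Set $E_a=G_C\cap Z_a$.

Let $F_v^+$ be obtained from $F_v$ by amalgamating each $E_a$, for $a\in A_v$, along $\gen a$. Replacing $F_v$ by $F_v^+$ and each edge group $\gen a$ by $E_a$ gives another splitting of $G$. We check that Lemma~\ref{lm:normalform} applies to it.

First, $F_v^+$ embeds in $\widehat{F_v}\leq\widehat G$. Indeed, $F_v^+$ is the directed union of the groups obtained by amalgamating finitely generated subgroups $B_a$, with $a\in B_a\leq E_a$. Perform these amalgamations one at a time. Since $A_v$ is independent, an element $a$ that has not yet been treated fixes a single vertex in the Bass-Serre tree of the amalgam built so far. Its centralizer there is still $\gen a$, which is thus maximal abelian. Theorem~\ref{thm:JZ} now gives the embedding.

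Next, the closure of $E_a$ in $\widehat G$ is $Z_a$, and $G_C\cap Z_a=E_a$ by definition. It remains to see that $F_v^+\cap Z_a=E_a$. Since $F_v^+$ embeds in $\widehat G$, every element of this intersection commutes with $a$ in $F_v^+$. By independence, the fixed set of $a$ in the Bass-Serre tree of $F_v^+$ is the star of the vertex with stabilizer $E_a$. The centralizer of $a$ preserves this star, so it equals $E_a$. Lemma~\ref{lm:normalform} shows that $G$ is residually $p$.
\end{proof}

\section{Torsion-free nilpotent quotients}

In characteristic zero, polynomial functions take over the role played by $p$-covers in Proposition~\ref{pro:efficient}.

\begin{pro}\label{pro:rtfn}
Let $G$ split as a graph of finitely generated free groups, with infinite cyclic edge groups that are maximal cyclic in the incident vertex groups. Then $G$ is residually torsion-free nilpotent if and only if every edge generator survives in a torsion-free nilpotent quotient of $G$.
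\end{pro}

\begin{proof}
The condition is clearly necessary, so assume that it holds. Let $R$ be the intersection of the kernels of all maps from $G$ to torsion-free nilpotent groups. Call a torsion-free nilpotent quotient of $G$ \emph{admissible} if all edge generators survive in it. By taking products, we see that every finite subset of $G/R$ injects into an admissible quotient.

\emph{Step 1: $R$ meets each vertex group $F$ trivially.} Let $x\in R\cap F$, and let $T$ be admissible. Fix a basis element $x_j$ of $F$ and a function $f\in\Pol(T)$. Let $\delta\colon F\to\Pol(T)$ be the derivation sending $x_j$ to $f$ and the other basis elements to $0$. Then $\delta(x)=(\partial x/\partial x_j)f$.

By Lemma~\ref{lm:pol}(1), the first cohomology of every edge group with coefficients in $\Pol(T)$ vanishes. The Mayer-Vietoris sequence then shows that $\delta$ extends to a derivation $\Delta\colon G\to\Pol(T)$. As $G$ is finitely generated, $\Delta$ takes values in a finite-dimensional unipotent submodule $W$. It therefore defines a homomorphism from $G$ to the torsion-free nilpotent group $W\rtimes T$. Hence $\delta(x)=\Delta(x)=0$.

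This holds for every $f$, so $\partial x/\partial x_j$ vanishes in $\ZZ T$ by Lemma~\ref{lm:pol}(2). It holds for every admissible $T$, so $\partial x/\partial x_j$ vanishes in $\ZZ[F/(R\cap F)]$. By Theorem~\ref{thm:magnus}(2), $x\in[R\cap F,R\cap F]$. Thus the free group $R\cap F$ is perfect, and hence trivial.

\emph{Step 2: $R$ is trivial.} Let $o$ be a vertex of the Bass-Serre tree. By Step 1, it suffices to show that $g\notin R$ whenever $go\neq o$. Orient the edges of the tree equivariantly. They form the $G$-set $\bigsqcup_e G/\gen{a_e}$, where the $a_e$ are edge generators.

Suppose that two consecutive edges of the geodesic $[o,go]$ lie in the same orbit and are crossed in opposite directions. They are then cosets $h\gen{a_e}$ and $hs\gen{a_e}$, where $s\notin\gen{a_e}$ fixes an endpoint of the edge $\gen{a_e}$. By maximality, $[s,a_e]$ is a non-trivial element of a vertex stabilizer. Using Step 1, choose an admissible $T$ in which all these finitely many commutators survive. In particular, $s\notin a_e^\QQ$ in $T_\QQ$.

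Map the edges of the tree equivariantly to $\Omega=\bigsqcup_e T_\QQ/a_e^\QQ$. By the choice of $T$, the geodesic $[o,go]$ spells a non-empty reduced word in the alphabet $\Omega^{\pm}$. By Lemma~\ref{lm:pol}(3), there is a finite-dimensional unipotent module $W$ of polynomial functions on $\Omega$ such that the evaluations $X_\omega\in W^*$ at the letters $\omega$ of this word are linearly independent.

Let $\mathcal A$ be the tensor algebra of $W^*$, truncated above degree $c$. Let $U\subset\mathcal A$ be the group of elements with constant term $1$. The group $T$ acts on $\mathcal A$ by unipotent automorphisms, so $U\rtimes T$ is torsion-free nilpotent. For $h\in G$, let $\mu(h)\in U$ be the product of the elements $(1+X_\omega)^{\pm1}$ read along $[o,ho]$. Backtracks cancel, so $\mu(hh')=\mu(h)\cdot h\mu(h')$. Thus $\mu$ defines a homomorphism $G\to U\rtimes T$. By Theorem~\ref{thm:magnus}(1), $\mu(g)\neq1$ when $c$ is large.
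\end{proof}

\section{Encoding a presentation}

\begin{defi}\label{def:encode}
Let $Q=\gen{X\mid r_1,\dots,r_k}$ be a finite presentation whose relators are non-empty reduced words, and let $y\in X$. Let $F$ be the free group on $X$ and new letters $z_i,z_i'$ for $1\leq i\leq k$. Set
\[u_i=[z_iyz_i^{-1},\,z_i'yz_i'^{-1}]\]
and
\[G(Q,y)=\gen{F,\ t_1,\dots,t_k\ \middle|\ t_iu_it_i^{-1}=u_ir_i\ \text{ for }1\leq i\leq k}.\]
\end{defi}

\begin{pro}\label{pro:encode}
Let $G=G(Q,y)$.
\begin{enumerate}
\item $G$ is a hyperbolic multiple HNN-extension of $F$ along maximal cyclic subgroups. Its graph $\Gamma$ consists of $k$ disjoint segments with all labels equal to $1$.
\item If $y=1$ in $Q$, then $G$ has a non-trivial perfect normal subgroup.
\item $G$ is residually $p$ if and only if $y$ survives in a $p$-quotient of $Q$.
\item If $y$ survives in a torsion-free nilpotent quotient of $Q$, then $G$ is residually torsion-free nilpotent.
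\end{enumerate}
\end{pro}

\begin{proof}
(1) The words $u_i$ and $u_ir_i$ are cyclically reduced. Each contains exactly one cyclic occurrence of $z_iyz_i^{-1}$, so neither is a proper power. They have different lengths, and words with different indices involve different new letters. The $2k$ words therefore form an independent set, which gives the description of $\Gamma$. It also follows that a non-trivial element of $G$ fixes at most one edge of the Bass-Serre tree. Hence $G$ is hyperbolic by the Bestvina-Feighn combination theorem \cite{BF}.

(2) Let $N$ be the normal closure of $y$ in $G$. It is non-trivial because $F$ embeds in $G$. Since $u_i\in[N,N]$, we have
\begin{equation}\label{eq:deep}
r_i=u_i^{-1}t_iu_it_i^{-1}\in[N,N]\qquad\text{for all }i.
\end{equation}
If $y=1$ in $Q$, then $y$ is a product of conjugates of the $r_i^{\pm1}$. So $y\in[N,N]$, and $N=[N,N]$.

(3) Suppose that $y$ survives in a $p$-quotient $\overline G$ of $G$, and let $\overline N$ be the image of $N$. A non-trivial $p$-group is not perfect, so $y\notin[\overline N,\overline N]$. By \eqref{eq:deep}, the subgroup of $\overline G/[\overline N,\overline N]$ generated by $X$ is a $p$-quotient of $Q$, and $y$ survives in it.

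Conversely, let $T$ be any quotient of $Q$ in which $y$ survives, and let $F'$ be the free group on the $z_i$ and $z_i'$. Sending every $t_i$ to $1$ defines a homomorphism $G\to T*F'$. By the normal form theorem for free products, each $u_i$ maps to an element of infinite order. If $T$ is a finite $p$-group, then $T*F'$ is residually $p$ by Lemma~\ref{lm:standard}(2). So the edge groups embed in $\widehat G$, and Corollary~\ref{cor:closed} applies.

(4) If $T$ is torsion-free nilpotent, then $T*F'$ is residually torsion-free nilpotent by Lemma~\ref{lm:standard}(4). The same homomorphism shows that Proposition~\ref{pro:rtfn} applies.
\end{proof}

\section{Undecidability}

It remains to find suitable pairs $(Q,y)$. Computations are easier to encode in rings than in groups, so we first explain how to pass from one to the other.

\subsection{From rings to groups}

In this section rings are associative and have no identity. The free ring on a finite alphabet $\mathcal A$ has the non-empty words as a $\ZZ$-basis.

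If $J$ is a nilpotent ring, then $1+M_5(J)$ is a nilpotent group. It is a finite $p$-group when $J$ is finite of $p$-power order, and it is torsion-free when $J$ is additively torsion-free. We write $E_{ij}$ for the matrix units.

The next construction is a variant of the finite presentation of Steinberg groups by Krsti\'c and McCool \cite{KM}.

\begin{pro}\label{pro:ring}
From a finite presentation of a ring $I$, one can construct a finite presentation of a group $Q$ and a homomorphism $x\colon(I,+)\to Q$, computable on words, with the following properties.
\begin{enumerate}
\item $x(I^n)\subseteq\gamma_nQ$ for all $n$.
\item For every nilpotent quotient $J$ of $I$, there is a homomorphism from $Q$ to $1+M_5(J)$ sending $x(f)$ to $1+fE_{12}$ for all $f\in I$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\mathcal A$ be the generating set of $I$. The generators of $Q$ are symbols $x_{ij}(a)$, where $a\in\mathcal A$ and $i\neq j$ lie in $\{1,\dots,5\}$. For longer words, define $x_{ij}(aw)=[x_{ik}(a),x_{kj}(w)]$, where $k$ is the least index different from $i$ and $j$. Thus $x_{ij}(w)\in\gamma_{|w|}Q$. The relations of $Q$ are as follows, for $a,b\in\mathcal A$.
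\begin{itemize}
\item[(R1)] $[x_{ij}(a),x_{kl}(b)]=1$ whenever $j\neq k$ and $i\neq l$.
\item[(R2)] $[x_{ik}(a),x_{kj}(b)]=x_{ij}(ab)$ whenever $i,j,k$ are distinct.
\item[(R3)] $\prod_w x_{ij}(w)^{c_w}=1$ for each relator $\sum_w c_ww$ of $I$ and all $i\neq j$, with the factors in some fixed order.
\end{itemize}

\emph{Claim:} (R1) and (R2) hold with $a,b$ replaced by arbitrary non-empty words $u,v$.

Suppose that $\ell\geq3$ and that (R2) is known whenever $|uv|<\ell$. We first deduce (R1) for $|u|,|v|<\ell$, by induction on $|u|+|v|$. By symmetry we may assume that $u=u'u''$ with $u'$ and $u''$ non-empty. Choose $m\notin\{i,j,k,l\}$. Then $x_{ij}(u)=[x_{im}(u'),x_{mj}(u'')]$, and both entries commute with $x_{kl}(v)$ by induction.

Now let $|w|=\ell$, and fix $i\neq j$. For $1\leq s<\ell$ and $k\notin\{i,j\}$, put $c(s,k)=[x_{ik}(u),x_{kj}(v)]$, where $w=uv$ and $|u|=s$. Write $w=w_1w_2w_3$ with non-empty factors, and let $i,k,m,j$ be distinct. Set
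\[A=x_{ik}(w_1),\qquad B=x_{km}(w_2),\qquad C=x_{mj}(w_3),\]
\[D=[A,B]=x_{im}(w_1w_2),\qquad E=[B,C]=x_{kj}(w_2w_3).\]
By the cases of (R1) just proved, $A$ commutes with $C$, and $E$ commutes with $C$ and $D$. Hence
\[AEA^{-1}=[DB,C]=DED^{-1}\,[D,C]=[D,C]\,E,\]
so that $[A,E]=[D,C]$. This says that $c(s,k)=c(s',m)$ whenever $s\neq s'$ and $k\neq m$. There are at least two values of $s$ and three values of $k$, so all the $c(s,k)$ are equal. One of them is $x_{ij}(w)$ by definition. This proves (R2) in length $\ell$, and the claim follows by induction.

By the claim, the elements $x_{ij}(w)$ with $i,j$ fixed commute. So $x_{ij}$ extends to an additive homomorphism from the free ring to $Q$. For distinct $i,j,k$, the image of $x_{ij}$ commutes with the images of $x_{ik}$ and $x_{kj}$. The commutator pairing between the latter two is therefore bilinear, which gives
\[[x_{ik}(f),x_{kj}(g)]=x_{ij}(fg)\]
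for all $f,g$ in the free ring. It follows that the common kernel of the maps $x_{ij}$ is a two-sided ideal. It contains the relators of $I$ by (R3), so each $x_{ij}$ factors through $I$.

Put $x=x_{12}$. Property (1) holds because $I^n$ is spanned by words of length at least $n$. For (2), send $x_{ij}(a)$ to $1+aE_{ij}$. Then $x_{ij}(w)$ is sent to $1+wE_{ij}$, and all the relations are satisfied.
\end{proof}

\begin{defi}
Let $I$ be a finitely presented ring and let $w$ be a word in its generators. Take the presentation given by Proposition~\ref{pro:ring}, and add a generator $y$ and the relator $y^{-1}x(w)$. Freely reduce the relators and discard the empty ones. We write $G(I,w)$ for the group that Definition~\ref{def:encode} associates to this presentation and to $y$.
\end{defi}

We will produce nilpotent quotients of $I$ from functionals. A \emph{witness} for $w$ is an additive map $\varphi$ from the free ring to $\ZZ$ or to $\ZZ/p$ such that:
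\begin{itemize}
\item $\varphi(w)\neq0$;
\item $\varphi$ vanishes on all sufficiently long words;
\item $\varphi(sft)=0$ for every relator $f$ of $I$ and all possibly empty words $s,t$.
\end{itemize}

\begin{cor}\label{cor:ring}
Let $G=G(I,w)$.
\begin{enumerate}
\item If $w=0$ in $I$, then $G$ has a non-trivial perfect normal subgroup.
\item If $w$ has a witness with values in $\ZZ$, then $G$ is residually torsion-free nilpotent.
\item If $w$ has a witness with values in $\ZZ/p$, then $G$ is residually $p$.
\item If $w\in I^n+p^mI$ for all $n$ and $m$, then $G$ is not residually $p$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) we have $y=1$ in $Q$. In case (4), $y$ dies in every $p$-quotient of $Q$ by Proposition~\ref{pro:ring}(1).

Given a witness $\varphi$, let $J$ be the quotient of the free ring by the ideal of all $f$ such that $\varphi(sft)=0$ for all possibly empty words $s,t$. Then $J$ is a nilpotent quotient of $I$ in which $w\neq0$. Its additive group is finitely generated. It is torsion-free in case (2), and has exponent $p$ in case (3). By Proposition~\ref{pro:ring}(2), $y$ survives in $1+M_5(J)$.

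In all four cases we conclude with Proposition~\ref{pro:encode}.
\end{proof}

\subsection{From machines to rings}

We use Post's description of Turing machines \cite{Post}. A \emph{machine} consists of finite sets of \emph{tape letters} (including end markers), \emph{states} and \emph{rules}. A \emph{configuration} is a word in tape letters and states that contains exactly one state. A rule $\rho$ replaces a subword $\alpha_\rho$ by $\beta_\rho$, where $\alpha_\rho$ and $\beta_\rho$ each contain exactly one state. Our machines are deterministic, meaning that at most one rule applies to any configuration.

Fix an initial configuration $w_0$. Let $w_0,w_1,w_2,\dots$ be the resulting computation, which may be finite, and let $\rho_j$ be the rule taking $w_{j-1}$ to $w_j$. Following an idea of Bennett \cite{Bennett}, we record the history of the computation by treating the rules as extra letters. Let $W_j$ be the finite set of words obtained from $w_j$ by inserting $\rho_1,\dots,\rho_j$, in this order, anywhere to the left of the state. The sets $W_j$ are pairwise disjoint.

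\begin{lm}\label{lm:history}
Let $s,t$ be possibly empty words, $\rho$ a rule and $a$ a tape letter.
\begin{enumerate}
\item $s\rho at\in W_j$ if and only if $sa\rho t\in W_j$.
\item If $s\alpha_\rho t\in W_j$, then $\rho=\rho_{j+1}$ and $s\rho\beta_\rho t\in W_{j+1}$.
\item If $s\rho\beta_\rho t\in W_j$, then $j\geq1$, $\rho=\rho_j$ and $s\alpha_\rho t\in W_{j-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) is clear. In (2), $\alpha_\rho$ is a subword of $w_j$, so $\rho=\rho_{j+1}$ by determinism. All the earlier rules lie in $s$, so the new one is inserted in the right order.

In (3), $\beta_\rho$ contains the state and contains no rule. So $\rho$ is the last inserted letter, namely $\rho_j$. There is only one state in $w_j$, so this occurrence of $\beta_\rho$ is the one created by the $j$-th step. Replacing it by $\alpha_\rho$ undoes that step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:C}]
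Fix a machine with two halting states $q_+$ and $q_-$, such that the set of inputs $n$ on which it halts in $q_+$ and the set on which it halts in $q_-$ are recursively inseparable. Let $I$ be the ring generated by the tape letters, the states and the rules, with relations
\[\rho a=a\rho,\qquad \alpha_\rho=\rho\beta_\rho,\qquad q_+=0\]
for all rules $\rho$ and tape letters $a$. Let $w_0$ be the initial configuration for input $n$, and put $G_n=G(I,w_0)$. The number of relators of $Q$ does not depend on $n$. By Proposition~\ref{pro:encode}(1), the groups $G_n$ are hyperbolic and have the same graph $\Gamma$.

In $I$ we have $w_0=\rho_1\cdots\rho_jw_j$ for every $j$. If the machine halts in $q_+$, then $w_0=0$. By Corollary~\ref{cor:ring}(1), $G_n$ does not have $\mathcal P$.

If the machine halts in $q_-$, then $\bigcup_jW_j$ is finite and none of its words contains $q_+$. By Lemma~\ref{lm:history}, the indicator function of this set is a witness for $w_0$ with values in $\ZZ$. By Corollary~\ref{cor:ring}(2), $G_n$ has $\mathcal P$.

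Thus $\{n:G_n\text{ has }\mathcal P\}$ separates two recursively inseparable sets, and it cannot be recursive.
\end{proof}

\subsection{Prescribing the primes}

For Theorem~\ref{mthm:B}, we arrange that the computation leaves behind an element killed by $\ell$ each time it enumerates a prime $\ell$.

\begin{proof}[Proof of Theorem~\ref{mthm:B}]
Choose a machine and an initial configuration $w_0$ such that the computation never halts and enumerates $S$ in the following way. There are distinct tape letters $\tL,\tI,\tR$ and a single \emph{output rule} $\sigma\colon q\tL\to q'\tL$. Whenever $\sigma$ is applied, the configuration contains $q\tL\tI^\ell\tR$ for some $\ell\in S$. Every $\ell\in S$ occurs in this way.

Let $I$ be the ring generated by the tape letters, the states, the rules and two new letters $c,d$, with relations
\begin{align}
&\rho a=a\rho &&\text{for all rules $\rho$ and tape letters $a$},\label{eq:r1}\\
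&\alpha_\rho=\rho\beta_\rho &&\text{for all rules $\rho\neq\sigma$},\label{eq:r2}\\
&q\tL=\sigma q'\tL+\tL c,\label{eq:r3}\\
&c\tI=\tI c,\quad d\tI=\tI d+\tI c,\quad \tL d=d\tR=0.\label{eq:r4}
\end{align}
Put $G=G(I,w_0)$. It is hyperbolic by Proposition~\ref{pro:encode}(1).

\emph{Suppose that $p\notin S$.} By \eqref{eq:r4} and induction, $d\tI^\ell=\tI^\ell d+\ell\,c\tI^\ell$. Multiplying by $\tL$ on the left and by $\tR$ on the right gives
\[\ell\,\tL c\tI^\ell\tR=0.\]
By \eqref{eq:r1}, \eqref{eq:r2} and \eqref{eq:r3}, we have $w_0=\rho_1\cdots\rho_nw_n+z_n$ for every $n$. Here $z_n$ is a sum of words, each containing $\tL c\tI^\ell\tR$ for some $\ell\in S$. So $z_n$ has finite additive order prime to $p$, and it lies in $p^mI$ for all $m$. Since $\rho_1\cdots\rho_nw_n\in I^n$, Corollary~\ref{cor:ring}(4) shows that $G$ is not residually $p$.

\emph{Suppose that $p\in S$.} Choose $h$ with $\rho_{h+1}=\sigma$ and $w_h=u\,q\tL\tI^p\tR\,v$. For $0\leq i\leq p$ and $e\in\{c,d\}$, let $V_{i,e}$ be the set of words obtained from
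\[u\,\tL\,\tI^i\,e\,\tI^{p-i}\,\tR\,v\]
by inserting $\rho_1,\dots,\rho_h$, in this order, anywhere to the left of $e$. Define $\varphi$ on words, with values in $\ZZ/p$, by
\[\varphi=\begin{cases}
1 &\text{on } W_0,\dots,W_h \text{ and on each } V_{i,c},\\
-i &\text{on } V_{i,d},\\
0 &\text{on all other words.}
\end{cases}\]
Then $\varphi$ has finite support and $\varphi(w_0)=1$. We check that it respects each relation, multiplied by arbitrary words $s$ and $t$.

\begin{itemize}
\item Exchanging a rule with an adjacent tape letter preserves each $W_j$ and each $V_{i,e}$. This deals with \eqref{eq:r1}.

\item By Lemma~\ref{lm:history}, the difference $\varphi(s\alpha_\rho t)-\varphi(s\rho\beta_\rho t)$ equals $1$ if $s\alpha_\rho t\in W_h$, and $0$ otherwise. The first case forces $\rho=\sigma$, which deals with \eqref{eq:r2}.

\item The word $s\tL ct$ lies in the support of $\varphi$ exactly when it lies in $V_{0,c}$. This happens exactly when $sq\tL t\in W_h$. Together with the previous point, this deals with \eqref{eq:r3}.

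\item For $0\leq i<p$, the four conditions
\[sc\tI t\in V_{i,c},\qquad s\tI ct\in V_{i+1,c},\qquad sd\tI t\in V_{i,d},\qquad s\tI dt\in V_{i+1,d}\]
are equivalent. If they hold for no $i$, then $\varphi$ vanishes on all four words. If they hold for some $i$, then the first two relations of \eqref{eq:r4} become $1=1$ and $-i=-(i+1)+1$.

\item Among the sets above, $s\tL dt$ can only lie in $V_{0,d}$, and $sd\tR t$ can only lie in $V_{p,d}$. The corresponding values of $\varphi$ are $0$ and $-p$, and both vanish in $\ZZ/p$.
\end{itemize}

So $\varphi$ is a witness for $w_0$, and $G$ is residually $p$ by Corollary~\ref{cor:ring}(3).
\end{proof}

\begin{rem}
Taking $S$ non-recursive gives a single virtually special hyperbolic group for which no algorithm decides, given $p$, whether the group is residually $p$.
\end{rem}

We close with some problems that our methods do not reach. The groups $G_n$ have a fixed but large number of edges.

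\begin{q}
Is residual $p$-finiteness decidable for the groups $\gen{F,t\mid tut^{-1}=v}$, where $F$ is a finitely generated free group?
\end{q}

Condition (2) of Theorem~\ref{mthm:A} asks for infinitely many $p$-quotients, whereas a single one suffices for the groups of Section~5.

\begin{q}
Is the set of primes $p$ for which a graph of free groups with cyclic edge groups is residually $p$ always recursively enumerable?
\end{q}

\begin{q}
Is it decidable whether a hyperbolic graph of free groups with cyclic edge groups is bi-orderable, or whether it embeds in a right-angled Artin group?
\end{q}

\end{document}
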